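# Proof of Chaotic Motion in the Woods–Saxon and Nilsson Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the classical Woods–Saxon and modified Nilsson models have positive topological entropy. For the Nilsson model this holds at every deformation and every nonzero strength of the $\vec l^{\,2}$-term, at all but finitely many energies above an explicit threshold. The threshold tends to zero with the deformation. For the Woods–Saxon model it holds for every strictly convex quadrupole shape and every spheroid other than the sphere, at all bound energies outside a discrete set, once the cluster is large enough. In both models the chaos is generated by the oscillation along a symmetry axis.

---

The valence electrons of a metallic cluster move to a good approximation in a common mean field, and the gross shell structure of their spectrum is governed by the short classical orbits of that field [1,2]. Two fields taken over from nuclear physics are in wide use: the Woods–Saxon well, and the Nilsson oscillator without spin–orbit coupling. A semiclassical treatment of either depends on whether the deformed field is integrable.

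Heiss and Nazmitdinov [3] computed surfaces of section for both models at selected parameters. They found chaotic regions and similar short orbits. A sequel with Radu [4] reports that, as long as the inner part of the Nilsson energy surface is bounded, chaos appears only for frequency ratios of about 1.5 and above. This evidence is numerical, and we know of no proof for the Nilsson model. The closest rigorous work concerns cavities. Separatrices split for entire symmetric perturbations of an ellipse [5], and generic analytic convex billiards are chaotic [6]. A transverse homoclinic orbit of a cavity survives a sufficiently slight softening of the wall [7]. The last result needs a cavity already known to be chaotic, so it does not apply to the spheroid.

Here we prove chaos in both models without assuming that the deformation is small or generic. The proof includes weak deformations in the bounded Nilsson regime, where the numerical sections show none.

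As in [3], the mass is one and the angular momentum about the symmetry axis vanishes. The motion then takes place in a plane with Cartesian coordinates $\varrho,z$ and polar coordinates $r,\theta$. The first Hamilton function is
$$H=\tfrac12\,\vec p^{\,2}+\frac{V_0}{1+\exp[(r-R(\theta))/d(\theta)]},\qquad V_0<0. \tag{1}$$
We fix the shape functions $R(\theta)/R_0$ and $d(\theta)/d_0$ and put $h=d_0/R_0$, so that $h\to0$ is the limit of large clusters. We assume:

* $R$ is analytic, $d$ is smooth, and both are positive, even and $\pi$-periodic;
* the curve $r=R(\theta)$ has positive curvature;
* $R$ is maximal only on one coordinate axis, the long axis, and $R''<0$ there.

This covers all nonspherical spheroids. It also covers $R=R_0(1+\alpha P_2(\cos\theta))$ for $-1/4<\alpha<2/7$, $\alpha\neq0$, because $R-R''>0$ in that range. As written, the potential $V$ in (1) is not smooth at the origin. We therefore multiply $V-V_0$ by a fixed smooth cutoff in $r/R_0$ which vanishes near the origin and equals one outside a small disc. The change is exponentially small in $1/h$.

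We say that two curves *cross* if they contain arcs which, in some chart, are graphs whose difference takes both signs.

**Theorem 1.** *There is a set of energies in $(V_0,0)$, accumulating at most at $0$, with the following property. For every other $E\in(V_0,0)$ and all sufficiently small $h>0$, the orbit of (1) along the long axis is hyperbolic and its stable and unstable manifolds cross. The flow at energy $E$ has positive topological entropy.*

The second Hamilton function is
$$H=\tfrac12(p_\varrho^2+p_z^2)+\tfrac12(\omega_\perp^2\varrho^2+\omega_z^2z^2)+\lambda(\varrho p_z-zp_\varrho)^2 , \tag{2}$$
with positive frequencies. Put
$$\omega^2=\tfrac12(\omega_\perp^2+\omega_z^2),\qquad \varepsilon=\frac{|\omega_\perp^2-\omega_z^2|}{2\omega^2}<1 .$$
Let $\gamma$ be the orbit along the axis of lower frequency (the long axis) if $\lambda<0$, and along the other axis if $\lambda>0$. Define
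$$E_*=\begin{cases}\dfrac{\varepsilon(1+\varepsilon)}{4(1-\varepsilon)}, & \lambda<0,\ \varepsilon<2-\sqrt3,\\[2mm] \dfrac{\varepsilon(3-\varepsilon)}{4}, & \lambda<0,\ \varepsilon\ge2-\sqrt3,\\[2mm] \dfrac{\varepsilon}{(1-\varepsilon)^2}, & \lambda>0.\end{cases}$$

**Theorem 2.** *Let $\lambda\ne0$ and $\omega_\perp\neq\omega_z$. For all but finitely many energies with $|\lambda|E/\omega^2\ge E_*$, the orbit $\gamma$ is hyperbolic and has a transverse homoclinic orbit. The energy surface then contains a horseshoe, a compact invariant set of positive topological entropy. Consequently, (2) has a second independent real-analytic integral on $\mathbb R^4$ if and only if $\lambda=0$ or $\omega_\perp=\omega_z$.*

In the spherical case the angular momentum is conserved, and for $\lambda=0$ the Hamiltonian (2) separates. For the remaining cases we need three general facts about area-preserving maps with a hyperbolic fixed point.

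**(A)** If the stable and unstable curves cross, the map has a compact invariant set of positive topological entropy. This is the theorem of Burns and Weiss [8].

**(B)** If the map is analytic, a crossing implies a transverse homoclinic point. This goes back to Conley and to Churchill and Rod [9], and we recall the reason.

In Moser's normal form [10] the map, or its square, is $(X,Y)\mapsto(\Lambda(I)X,\,Y/\Lambda(I))$ with $I=XY$ and $\Lambda(0)>1$. After a choice of signs, an unstable arc crosses the positive $Y$-axis and a stable arc crosses the positive $X$-axis, with contact of finite order $l$. Their halves in the first quadrant are given by $Y=Y(I)$ and $X=X(I)$, where these functions are positive and analytic in $I^{1/l}$. The $n$-th image of the first half meets the second where
$$n\ln\Lambda(I)+\ln I-\ln\big(X(I)Y(I)\big)=0 .$$
For large $n$ there is a root of order $\Lambda(0)^{-n}$. The derivative there is $1/I+O(n)+O(I^{1/l-1})\neq0$, so the intersection is transverse.

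**(C)** Suppose a regular analytic arc passes from one side of the line $\phi=0$ to the other. Then it either coincides locally with its image under $(\phi,v)\mapsto(-\phi,v)$, or crosses that image.

Indeed, if the arc is a graph $v=\psi(\phi)$, then $\psi(\phi)-\psi(-\phi)$ is odd. Otherwise the arc and its image are graphs $\phi=\pm\psi(v)$, and $\psi$ changes sign. This use of a reversing symmetry to find homoclinic points is standard [11].

We begin with the Woods–Saxon potential. The idea is that a separatrix of the cavity, if there is one, cannot survive the diffuse surface at all energies.

Measure lengths in units of $R_0$, velocities in units of $\sqrt{2(E-V_0)}$, and $\theta$ from the long axis. The motion has energy $1/2$ in a potential which, away from the central cutoff, is
$$U=\frac{w(S/h)}{2k^2},\qquad w(\xi)=\frac1{1+e^{-\xi}},\qquad k^2=\frac{E-V_0}{|V_0|}\in(0,1).$$
Here $S=(r-R(\theta))\,d_0/d(\theta)$ does not depend on $h$. We identify orbits related by inversion in the origin. This two-to-one identification affects neither crossings nor positivity of the entropy.

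*The cavity.* Let $f_0$ be the billiard map in $r\le R(\theta)$, and write the successive impact angles as $n\pi+\vartheta_n$. The long diameter is a fixed point $P_*$. Linearisation gives
$$\vartheta_{n+1}+\vartheta_{n-1}=\big(2-4R''(0)/R(0)\big)\vartheta_n ,$$
so $P_*$ is hyperbolic with positive multipliers.

This diameter is the only longest chord. By Aubry–Mather theory, neighbouring length-maximising periodic configurations of a convex billiard are joined by a heteroclinic configuration [12]. Hence there is an orbit with $\vartheta_n\to0$ as $n\to-\infty$ and $\vartheta_n\to\pi$ as $n\to+\infty$. The unstable branch $W$ containing it passes from one side of $\vartheta=\pi/2$ to the other.

Time reversal combined with reflection in the short axis acts as $(\vartheta,\chi)\mapsto(\pi-\vartheta,\chi)$, where $\chi$ is the angle with the tangent. It carries $W$ to a stable branch. By (C), the two branches cross or share an arc. In the second case they coincide: by analyticity, a maximal common arc can end only at a limit of one of the branches, and such a limit is a fixed point. Then $W$ is a separatrix.

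*The diffuse surface.* We work near a compact set of chords that are not tangent to the boundary. For small $\eta>0$, multiply $U$ by a smooth function of $S$ which is $1$ for $S\ge-\eta$ and $0$ for $S\le-2\eta$. This changes the potential, and hence the Poincaré map, by terms that are exponentially small in $1/h$ together with their derivatives. The interior motion is now straight, and one reflection defines a map $f_h$ of oriented lines.

The map $f_h$ is smooth jointly in the line and in $h$, up to $h=0$ (compare [7]). To see this, put $\xi=S/h$ and $\tau=t/h$, and fix a large $\xi_1$. For $\xi\ge-\xi_1$ the equations are
$$\frac{d\vec r}{d\tau}=h\vec p,\qquad \frac{d\xi}{d\tau}=\vec p\cdot\nabla S,\qquad \frac{d\vec p}{d\tau}=-\frac{w'(\xi)}{2k^2}\nabla S .$$
They are smooth in $h$, and the passage takes a bounded time $\tau$. For $\xi\le-\xi_1$, use $\xi$ as the independent variable and $\vec p$, $\vec r\times\vec p$ as unknowns. The position is a smooth function of these unknowns and of $h\xi$. The right-hand sides carry a factor $w$ or $w'$, and each $h$-derivative costs at most a factor $\xi$. All their derivatives are therefore $O(e^{\xi/2})$ uniformly in $h$, which gives smooth dependence on the whole half-line. At $h=0$ the position is frozen and the normal momentum is reversed, so we recover $f_0$.

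First-order canonical perturbation theory says that the $h$-derivative of $f_h$ is generated by the Hamiltonian $\int\partial_hU\,dt$. Up to an overall sign, its value at $h=0$ is
$$\Phi=\frac1{2k^2}\int\xi\,w'(\xi)\,d\tau .$$
Let $\mu$ be the cosine of the angle of incidence, and let $g=1/|\nabla S|$ at the point of impact. At $h=0$ we have $d\xi/d\tau=\pm g^{-1}\sqrt{\mu^2-w/k^2}$. The substitution $w=k^2\mu^2v$ yields
$$\Phi=g\mu\int_0^1\ln\frac{k^2\mu^2v}{1-k^2\mu^2v}\,\frac{dv}{\sqrt{1-v}}=g\mu\Big[2\ln(k^2\mu^2)+A_0+\sum_{j\ge1}A_j(k\mu)^{2j}\Big]. \tag{3}$$
Here $A_0$ is a constant, and $A_j=j^{-1}\int_0^1v^j(1-v)^{-1/2}dv>0$ for $j\ge1$.

*The splitting.* The hyperbolic point persists for small $h$. If the branches of the cavity cross, so do the perturbed branches, and Theorem 1 follows from (A) with no exceptional energies.

Suppose instead that $W$ is a separatrix. We use the Melnikov potential [5]
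$$M(P)=\sum_{n\in\mathbb Z}\big[\Phi(f_0^nP)-\Phi(P_*)\big],\qquad P\in W .$$
Over any compact arc of $W$, the separation of the perturbed branches is $h\,dM+O(h^2)$, up to a nowhere vanishing factor. Since $M\circ f_0=M$, the derivative $dM$ takes both signs unless $M$ is constant. It remains to show that $M$ is nonconstant for all $k$ outside a discrete set.

Let $g_n,\mu_n$ be the values of $g,\mu$ at $f_0^nP$. They converge geometrically to $g(P_*)$ and $1$. By (3),
$$M=M_{-1}\ln k^2+M_0+\sum_{j\ge1}A_jM_jk^{2j},\qquad M_j=\sum_n\big[g_n\mu_n^{2j+1}-g(P_*)\big]\quad(j\ge1).$$
None of the coefficients depends on $k$. As $M_j=O(j)$, the series converges for $|k|<1$.

Suppose that every $M_j$ with $j\ge1$ were constant on $W$. The differences $M_j-M_{j+1}$ are the moments of the finite positive measure
$$\nu_P=\sum_n g_n\mu_n^3(1-\mu_n^2)\,\delta_{\mu_n^2}$$
on $[0,1]$. A measure on $[0,1]$ is determined by its moments, so $\nu_P$ would not depend on $P$. Now $\mu_0(P)^2$ is either $1$ or an atom of this measure, so it could take only countably many values. Being continuous on $W$, it would equal its limit $1$ everywhere. Every orbit in $W$ would then hit the wall normally and be periodic, which is impossible on an unstable branch.

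Thus $M_j(P)\ne M_j(P')$ for some $j\ge1$ and some $P,P'\in W$. It follows that $M(P)-M(P')$ is a constant times $\ln k^2$ plus a nonconstant function analytic in $|k|<1$. Its zeros in $(0,1)$ can accumulate only at $k=1$, which is $E=0$. For all other $k$ the branches cross when $h$ is small, and (A) proves Theorem 1. ∎

For the Nilsson Hamiltonian there is no small parameter. We construct the traces of the invariant manifolds on a fixed section at all energies above the threshold, show that they differ at high energy, and continue analytically. The last device is familiar from celestial mechanics [13,14].

Call the coordinate along $\gamma$ $x$ and the other one $y$, with momenta $p,q$. Measure length, time and energy in units of $|\lambda|^{-1/2}$, $1/\omega$ and $\omega^2/|\lambda|$, so that the hypothesis reads $E\ge E_*$. Put $\sigma=\operatorname{sign}\lambda$, $\delta=-\sigma\varepsilon$ and
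$$N=\tfrac12(x^2+p^2+y^2+q^2),\qquad D=\tfrac12(x^2+p^2-y^2-q^2),$$
$$L=xq-yp,\qquad Q=\sigma(xy+pq),\qquad s=x^2+y^2,\qquad F=D-\tfrac12\delta s .$$
Then
$$H=N-\tfrac12\delta(x^2-y^2)+\sigma L^2,\qquad N^2=D^2+Q^2+L^2 .$$
Hamilton's equations are
$$\dot x=p-2\sigma Ly,\quad \dot y=q+2\sigma Lx,\quad \dot p=-(1-\delta)x-2\sigma Lq,\quad \dot q=-(1+\delta)y+2\sigma Lp .$$
They give
$$\dot L=-2\delta xy,\qquad \dot Q=(4D-\varepsilon)L,\qquad \dot F=-4LQ, \tag{4}$$
$$\dot s=2(xp+yq),\qquad \tfrac12\ddot s=p^2+q^2-(1-\delta)x^2-(1+\delta)y^2. \tag{5}$$

For a real constant $m$ define
$$Z_m=F+\tfrac12\delta m-\tfrac14\varepsilon+iQ,\qquad Z=D-\tfrac14\varepsilon+iQ .$$
Thus $Z-Z_m=\delta(s-m)/2$. The proof rests on the following consequences of (4):
$$\dot Z_m=4iLZ,\qquad \frac{d}{dt}|Z_m|^2=4\delta\,LQ\,(s-m). \tag{6}$$

We also write $n=\sqrt{D^2+Q^2}$. The matrix $(x,y)^T(x,y)+(p,q)^T(p,q)$ has largest eigenvalue $N+n$, so
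$$s\le N+n,\qquad n\le|Z|+\varepsilon/4. \tag{7}$$
Finally, every point with $Q=0$ and $L\ge0$ has the form
$$(x,p,y,q)=(a\cos\phi,\,-a\sin\phi,\,b\sin\phi,\,b\cos\phi),\qquad a,b\ge0. \tag{8}$$

*Step 1: $\gamma$ is hyperbolic.* On $\gamma$ we have $F=E$. Also $D\ge E$ if $\lambda<0$, and $D\ge E/(1+\varepsilon)$ if $\lambda>0$. In both cases $4D>\varepsilon$ for $E\ge E_*$. The functions $L,Q$ are transverse coordinates near $\gamma$, and
$$\dot L=\frac{2\delta xp\,L+2\varepsilon x^2Q}{x^2+p^2},\qquad \dot Q=(4D-\varepsilon)L. \tag{9}$$
Along $\gamma$ the off-diagonal coefficients are positive except at isolated instants. The trace is the time derivative of $\ln(x^2+p^2)$. The monodromy matrix therefore has positive entries and determinant one. By Perron's theorem $\gamma$ is hyperbolic, and one branch of its local unstable manifold lies in
$$B=\{L>0,\ Q>0\}.$$
By an *arc* we now mean an orbit of this branch, followed from $t=-\infty$ for as long as it stays in $B$. Below, $c$ and $C$ denote positive constants depending only on $\varepsilon$.

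*Step 2: every arc is bounded, and $Z\ne0$ on its closure. For large $E$, all arcs satisfy*
$$N\le CE,\qquad L^2\le CE,\qquad |Z|\ge cE,\qquad s\le2|Z|+C\sqrt E. \tag{10}$$

First let $\lambda<0$, so that $\delta=\varepsilon$. Energy conservation gives $L^2\le2N$. Hence $N-n=L^2/(N+n)\le2$, and $s\le2n+2$.

Suppose that at some instant $s$ takes a value $m$ which it has never exceeded before. By (6), $|Z_m|$ has not increased up to then from its initial value $E+\varepsilon m/2-\varepsilon/4$. At that instant $Z=Z_m$, so $n\le E+\varepsilon m/2$ and
$$m\le m_1:=\frac{2(E+1)}{1-\varepsilon}.$$
Since $s<m_1$ on $\gamma$, it follows that $s\le m_1$ on the whole arc. Then $|Z_{m_1}|$ never increases, and so $N\le C(E+1)$.

On the other hand, $|Z_0|$ increases strictly from $E-\varepsilon/4$. Together with $|Z_0|\le|Z|+\varepsilon(n+1)$, this completes the proof of (10).

Now suppose that $Z=0$ at a point of the closure. This point is not on $\gamma$, so there
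$$\tfrac12\varepsilon s=|Z_0|>E-\varepsilon/4. \tag{11}$$
In (8) we have $a^2-b^2=\varepsilon/2$, and $v=s-b^2$ lies in $[0,\varepsilon/2]$. Substitution in $H$ gives
$$E=s-s^2+\tfrac14\varepsilon-v\big(1+\tfrac12\varepsilon-v\big),\qquad\text{hence}\qquad |E-s+s^2|\le\varepsilon/4. \tag{12}$$
If $E\ge\varepsilon(3-\varepsilon)/4$, then (11) gives $s>1-\varepsilon/2$. Thus $s-s^2<\varepsilon(2-\varepsilon)/4\le E-\varepsilon/4$, contradicting (12).

In the remaining case $\varepsilon<2-\sqrt3$ and $E<\varepsilon(3-\varepsilon)/4<(1-\varepsilon)/4$. Where $s=1/2$ we have $p^2+q^2\ge2L^2$, and therefore $H\ge(1-\varepsilon)/4$. The arc is thus confined to $s<1/2$, and (12) gives $s/2\le s-s^2\le E+\varepsilon/4$. By (11), $E-\varepsilon/4<\varepsilon(E+\varepsilon/4)$. This says $E<E_*$, again a contradiction.

Next let $\lambda>0$. Then $N\le E/(1-\varepsilon)$ and $L^2\le E$, so (7) gives $s\le2|Z|+\varepsilon/2+\sqrt E$. Fix a point $P$ of the arc, and let $m$ be the supremum of $s$ up to $P$. Since $\delta<0$, the modulus $|Z_m|$ does not decrease up to $P$, so it is at most $|Z(P)|+\varepsilon m/2$ there. Apply this bound where $s$ approaches $m$, and again as $t\to-\infty$:
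$$(1-\varepsilon)m\le2|Z(P)|+\tfrac12\varepsilon+\sqrt E,\qquad E-\tfrac14\varepsilon\le|Z(P)|+\varepsilon m .$$
Eliminating $m$, we obtain
$$(1+\varepsilon)|Z(P)|\ge(1-\varepsilon)E-\varepsilon\sqrt E-\tfrac14\varepsilon(1+\varepsilon).$$
At $E=E_*$ the right side is $\varepsilon\,[(1+\sqrt\varepsilon)^{-1}-(1+\varepsilon)/4]>0$, and it increases for larger $E$. This completes Step 2.

*Step 3: every arc ends at a finite time on the section*
$$\Sigma=\{Q=0,\ L>0,\ 4D<\varepsilon\}.$$
Put $u=Q/L$. Since $xy\cdot pq\ge-L^2/4$,
$$\dot u=4D-\varepsilon-u\frac{\dot L}{L}=4D-\varepsilon-\frac{2\varepsilon\,xy(xy+pq)}{L^2}\le4D-\frac\varepsilon2. \tag{13}$$
Suppose the arc ends at a finite time. By (13), $u$ stays bounded near the end, so $L=0$ there would imply $Q=0$. But the set $L=Q=0$ consists of the two invariant planes of axial motion, and cannot be reached in finite time. Hence the arc ends with $Q=0$, $L>0$ and $\dot Q\le0$. As $Z\ne0$, the end point lies on $\Sigma$.

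Suppose instead that the arc never ends. It is bounded and $F$ decreases, so on its limit set $F$ is a constant smaller than $E$. By (4) and analyticity in $t$, each orbit of the limit set has $L\equiv0$ or $Q\equiv0$. If $Q\equiv0$ and $L\not\equiv0$, then $Z$ vanishes, which Step 2 excludes. If $L\equiv0$, then $xy\equiv0$ and the orbit is axial. It is not $\gamma$, because $F<E$. So the arc tends to the orbit on the $y$-axis, where $D<0$. Then (13) forces $u$ to become negative, a contradiction.

The flow is transverse to $\Sigma$, and the local unstable manifold is analytic and depends analytically on $E$. The end points of the arcs therefore form an embedded closed analytic curve $\Gamma_E\subset\Sigma\cap\{H=E\}$, which depends analytically on $E\ge E_*$.

The map $T(x,y,p,q)=(x,-y,-p,q)$ reverses the flow and preserves $\gamma$ and $\Sigma$. Hence $T\Gamma_E$ lies in the stable manifold of $\gamma$.

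*Step 4: either $T\Gamma_E=\Gamma_E$, or the two curves cross.* The function $\zeta=x+q+i(y-p)$ satisfies $|\zeta|^2=2(N+L)>0$ on $\gamma$ and on all arcs, including their ends. It winds once around zero along $\gamma$, and hence along $\Gamma_E$. In the coordinates (8), $\zeta=(a+b)e^{i\phi}$. So $\phi$ takes every value on $\Gamma_E$, and the curve passes from one side of $\phi=0$ to the other.

On $\Sigma$ the map $T$ is $\phi\mapsto-\phi$. Transversality implies that $H|_\Sigma$ has no critical points, and $\partial_\phi H=0$ at $\phi=0$. Thus $\phi$ and one of $a,b$ are local coordinates on $\Sigma\cap\{H=E\}$ there. Now apply (C), noting that two closed analytic curves which share an arc are equal.

*Step 5: $T\Gamma_E\ne\Gamma_E$ for large $E$.* The mechanism is that of a slowly modulated pendulum [15], but we estimate it directly.

Suppose the curves are equal. Choose $P_+\in\Gamma_E$ with $\phi=\pi/4$. Then $P_-=TP_+$ is also on $\Gamma_E$. The two points have the same $Z$ and the same value $m$ of $s$. Consider the two arcs which end at $P_\pm$ at $t=0$, and put $G=E-F$, so that $\dot G=4LQ>0$. By (6), the integral
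$$J=\int_{-\infty}^0\dot G\,(s-m)\,dt$$
has the same value on both arcs. We show that it has opposite signs.

At $P_\pm$ we have $D\le-cE$ by (10), and (8) gives $s=N\ge cE$ and $\dot s=\pm2|D|$. By (5) and (10), there is $t_0>0$, independent of $E$, such that
$$s\ge cE,\qquad \pm\dot s\ge cE\qquad\text{for }-2t_0\le t\le0. \tag{14}$$

We first show that $G(-t_0)$ is exponentially small. Let $\beta=\arg Z_0$. By (10), $|Z-Z_0|=\varepsilon s/2\le\tfrac12(1+\varepsilon)|Z|$ for large $E$. Therefore, on the whole arc,
$$cE\le|Z_0|\le CE,\qquad \operatorname{Re}(\bar Z_0Z)\ge cE^2,\qquad \dot\beta=\frac{4L\operatorname{Re}(\bar Z_0Z)}{|Z_0|^2}\ge cL. \tag{15}$$
So $\beta$ increases from $0$ to $\pi$. Moreover $\dot G\le CE\dot\beta$, and hence $G\le CE\beta$.

In polar coordinates $r,\theta$ of the $x$–$y$ plane,
$$\sigma Q=\Big(1+\frac{p_r^2}{s}-\frac{L^2}{s^2}\Big)xy+\frac{p_rL}{r}\cos2\theta .$$
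On $[-2t_0,0]$ the bracket lies between $1/2$ and $C$, and $|p_r/r|\le C$. Thus $\dot L=2\varepsilon\sigma xy\ge cQ-CL$. The first equality in (13) now gives
$$\dot u\le CE+Cu-cu^2 .$$
Whenever $u$ exceeds a suitable multiple of $\sqrt E$, we have $\dot u\le-cu^2/2$. Whatever its value at $-2t_0$, it therefore satisfies $u\le C\sqrt E$ on $[-t_0,0]$. Since $Q=|Z_0|\sin\beta$, it follows from (15) that on this interval
$$\dot\beta\ge c\sqrt E\,\sin\beta .$$

Fix a small $\eta>0$, independent of $E$. If $\beta\ge\pi-\eta$, then $Q^2\le C\eta^2E^2$, and (15) gives $\operatorname{Re}Z_0\operatorname{Re}Z\ge cE^2$ with $\operatorname{Re}Z_0<0$. Hence $D\le-cE$, and $\dot u\le-cE$ by (13). As $0\le u\le C\sqrt E$, this final stage occupies at most a time $CE^{-1/2}$ of $[-t_0,0]$. On the rest of the interval $\dot\beta\ge c\sqrt E\,\beta$. We conclude that
$$G(-t_0)\le CE\,\beta(-t_0)\le CE\,e^{-c\sqrt E}.$$
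The times $t\le-t_0$ thus contribute at most $CE^2e^{-c\sqrt E}$ to $|J|$.

On $[-t_0,0)$ the integrand of $J$ has the sign $\mp$, by (14). Since $\beta(0)=\pi$, we have $G(0)>E-\varepsilon/4$. Also $\dot G\le CE^{3/2}$ by (10). So $G$ grows by at least $E/2$ between $-t_0$ and $-cE^{-1/2}$, and there $|s-m|\ge c\sqrt E$. Altogether
$$\mp J\ge cE^{3/2}-CE^2e^{-c\sqrt E}>0$$
for large $E$. This is the required contradiction.

*Step 6: continuation in the energy.* Let $\mathcal C$ be the set of $E\ge E_*$ with $T\Gamma_E=\Gamma_E$. It is closed, and it is bounded by Step 5.

Suppose $E_0$ is an accumulation point of $\mathcal C$. Near a point of $\Gamma_{E_0}$, the curves $\Gamma_E$ and $T\Gamma_E$ are graphs whose difference is analytic in the coordinate and in $E$. The difference vanishes identically for a sequence of energies tending to $E_0$, and hence for all nearby energies. The accumulation points of $\mathcal C$ thus form an open and closed subset of $[E_*,\infty)$. This subset is bounded, so it is empty, and $\mathcal C$ is finite.

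For $E\notin\mathcal C$, Step 4 and (B) give a transverse homoclinic orbit, and the Smale–Birkhoff theorem gives a horseshoe. Any real-analytic integral is then constant on a neighbourhood of $\gamma$ in the energy surface [13]. This holds for an interval of energies, so the integral is dependent on $H$ on an open set, and hence everywhere. Theorem 2 is proved. ∎

In summary, the chaos seen numerically in [3] is now established over continuous ranges of parameters. The likeness of the two models also takes an exact form: for the physical sign $\lambda<0$, both have a homoclinic tangle attached to the same short orbit, the oscillation along the long axis. For every frequency ratio between $1$ and $3^{1/4}\approx1.32$, the threshold $E_*$ lies below $(1-\varepsilon)/4$. Horseshoes therefore occur in the bounded part of the Nilsson phase space at arbitrarily weak deformation. For this orbit the threshold is sharp to leading order as $\varepsilon\to0$. Indeed, with $E=\kappa\varepsilon$ the average of (9) is $\dot L=\varepsilon Q$, $\dot Q=(4\kappa-1)\varepsilon L$, so $\gamma$ is elliptic for fixed $0<\kappa<1/4$ and small $\varepsilon$.

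The results have limits. We have not located the exceptional energies, made the bound on $d_0/R_0$ explicit, or treated Nilsson energies below $E_*$. The theorems therefore do not certify the individual parameter values plotted in [3]. Nor does positive topological entropy measure the volume of the chaotic region, which would be needed to assess the effect on shell structure.
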